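\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}

\title[Essential decomposition of sectional-Anosov flows]
{On the essential decomposition of sectional-Anosov flows in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $C^1$ sectional-Anosov flow, in any dimension and with a central bundle of any dimension, has finitely many homoclinic classes which together attract an open and dense set. Each class is a hyperbolic attractor, or else contains a Lorenz-like singularity whose stable manifold is dense in the corresponding open set. The number of classes of the second kind is at most twice the number of Lorenz-like singularities. This extends and sharpens a three-dimensional theorem of Bautista and Morales. The result holds on every open set with sectional-hyperbolic omega-limit set. Applications concern perturbations, Lyapunov stable sets and physical measures.
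\end{abstract}

\maketitle

\section{Introduction}

\noindent
A flow is \emph{essentially hyperbolic} when the basins of finitely many hyperbolic attractors fill an open and dense set. Sectional-Anosov flows, a class containing the Anosov flows and the geometric and multidimensional Lorenz attractors \cite{bpv}, need not have this property. It can fail even if sectional-hyperbolic attractors are allowed in place of hyperbolic ones (see \cite{bm}, \cite{bmp}). Bautista and Morales \cite{bm}, building on work of Arbieto, Morales and Senos \cite{ams}, found a substitute in dimension three: one gets a dense set after adding the stable manifolds of the Lorenz-like singularities to the basins of the hyperbolic attractors.

Several related facts are known in higher dimensions. There are finitely many attractors \cite{lo}, and the connecting lemma used in \cite{bm} has been extended to the case of a two-dimensional central bundle \cite{bss}. Crovisier and Yang \cite{cy} proved that, for an open and dense set of vector fields, the nontrivial sectional-hyperbolic Lyapunov stable chain classes are robustly transitive attractors and homoclinic classes. The closest result valid for all vector fields is due to Ara\'ujo \cite[Theorem C]{a1}. It provides, in a sectional-hyperbolic attracting set, finitely many periodic orbits such that the stable leaves through their local unstable manifolds cover an open and dense part of the basin. These results do not say whether the stable manifolds of the singularities are dense anywhere. The difficulty is that such manifolds have codimension at least two as soon as the central bundle has dimension at least three.

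In this paper we prove the theorem of \cite{bm} with no restriction on the dimensions, and in a stronger form. We identify the omega-limit sets of generic points, attach a single singularity to each nonhyperbolic one, bound their number and control them under perturbation. We also show that no trapping region is needed. The precise statements follow.

Let $M$ be a compact Riemannian manifold and let $X$ be a $C^1$ vector field on $M$, pointing inward along $\partial M$ if there is a boundary. We write $X_t$ for its flow and $\Sing(X)$ for its set of zeros. For $V\subset M$ put
$$
\omega(V)=\bigcap_{T\geq0}\Cl\Big(\bigcup_{t\geq T}X_t(V)\Big),
$$
where $\Cl$ denotes closure. Thus $\omega(x)=\omega(\{x\})$ is the omega-limit set of $x$, and $M(X)=\omega(M)$ is the maximal invariant set. The \emph{basin} of a set $A$ is $\{x:\omega(x)\subset A\}$. The set of points converging to a singularity is denoted by $W^s(\Sing(X))$.

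A compact invariant set $A$ is \emph{transitive} if $A=\omega(x)$ for some $x\in A$. It is an \emph{attractor} if, in addition, $A=\omega(V)$ for a neighborhood $V$ of $A$. It is \emph{Lyapunov stable} if it has arbitrarily small positively invariant neighborhoods; attractors have this property. The \emph{homoclinic class} of a hyperbolic periodic orbit $O$ is the closure of the set of transverse intersections of its invariant manifolds $W^s(O)$ and $W^u(O)$. By the Birkhoff--Smale theorem it is transitive and has dense periodic orbits.

\begin{defi}[\cite{mm}]
A compact invariant set $\Lambda$ is \emph{sectional-hyperbolic} if its singularities are hyperbolic and there are a continuous invariant splitting $T_\Lambda M=E^s\oplus E^c$, with $\dim E^s\geq1$ and $\dim E^c\geq2$, and constants $K,\lambda>0$ such that, for $x\in\Lambda$ and $t\geq0$,
\begin{enumerate}
\item $\|DX_t|_{E^s_x}\|\leq Ke^{-\lambda t}$;
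\item $\|DX_t|_{E^s_x}\|\,\|(DX_t|_{E^c_x})^{-1}\|\leq Ke^{-\lambda t}$;
\item $|\det(DX_t|_L)|\geq K^{-1}e^{\lambda t}$ for every plane $L\subset E^c_x$.
\end{enumerate}
We call $X$ a \emph{sectional-Anosov flow} if $M(X)$ is sectional-hyperbolic.
\end{defi}

\begin{defi}
A singularity $\sigma$ is \emph{Lorenz-like} if $DX(\sigma)$ has a simple real eigenvalue $\lambda_c<0$ and every other eigenvalue has real part less than $\lambda_c$ or greater than $-\lambda_c$, both cases occurring.
\end{defi}

In dimension three this is the notion used in \cite{bm}. The next definition describes the structure we shall obtain.

\begin{defi}\label{ess}
An \emph{essential decomposition} of an open set $V\subset M$ consists of hyperbolic periodic orbits $O_1,\dots,O_k$ and pairwise disjoint nonempty open sets $B_1,\dots,B_k\subset V$, with union dense in $V$, such that the \emph{pieces} $H_i=\Cl(W^u(O_i))$ have the following properties.
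\begin{enumerate}
\item $H_i$ is the homoclinic class of $O_i$ and is disjoint from $O_j$ for $j\neq i$. Moreover $W^s(O_i)$ is dense in $B_i$.
\item $\omega(x)\subset H_i$ for every $x\in B_i$, with equality on a residual subset of $B_i$.
\item Either $H_i$ is a hyperbolic attractor, or it contains a Lorenz-like singularity $\sigma_i$ such that $W^s(\sigma_i)$ meets $W^u(O_i)$ transversely and is dense in $B_i$.
\end{enumerate}
In the second case of (3) the piece is called \emph{singular}.
\end{defi}

By (2), the pieces are determined by $X$ and $V$. Here is the main theorem.

\begin{theorem}\label{thA}
For every sectional-Anosov flow of a compact manifold $M$, of any dimension, $M$ has an essential decomposition. The number of singular pieces is at most twice the number of Lorenz-like singularities. In particular, the basins of finitely many hyperbolic attractors and Lorenz-like singularities have dense union in $M$.
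\end{theorem}

The main theorem of \cite{bm} is the last sentence for $\dim M=3$. Theorem \ref{thA} is in turn the case $V=M$ of the following result, in which $\omega(V)$ is not assumed to be attracting or isolated.

\begin{theorem}\label{thB}
Let $X$ be a $C^1$ vector field and $V$ a nonempty open set such that $\omega(V)$ is sectional-hyperbolic. Then $V$ has an essential decomposition. The number of singular pieces is at most twice the number of Lorenz-like singularities in $\omega(V)$.
\end{theorem}

Sectional-Anosov flows form a $C^1$ open set. For such a flow, let $k(X)$ be the number of pieces and $h(X)$ the number of hyperbolic attractors.

\begin{theorem}\label{thC}
If $X$ is sectional-Anosov, then $k(Y)\leq k(X)$ and $h(Y)=h(X)$ for every $Y$ sufficiently $C^1$ close to $X$.
\end{theorem}

The first application carries the characterization of essential hyperbolicity in \cite{bm}, and the denseness theorem of \cite{ams}, to all dimensions.

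\begin{corollary}\label{c1}
A sectional-Anosov flow $X$ is essentially hyperbolic if and only if $W^s(\Sing(X))$ is nowhere dense. It has no hyperbolic attractor if and only if $W^s(\Sing(X))$ is dense. Both properties are $C^1$ open. The second one holds if $M$ is connected, $X$ has singularities and all points of $M(X)$ are nonwandering.
\end{corollary}

Sectional-hyperbolic attractors were known to be homoclinic classes in dimension three \cite{ap}, for $C^2$ vector fields (a result of Yang, see the comments after Theorem C in \cite{a1}), and for a $C^1$ open and dense set of vector fields \cite{cy}. Sectional-hyperbolic Lyapunov stable sets always contain a homoclinic class \cite{alm}, and generically they are attractors if they are chain classes \cite{pyy}. The next two corollaries make no genericity assumption on the vector field.

\begin{corollary}\label{c2}
Every sectional-hyperbolic Lyapunov stable set $A$ of a $C^1$ vector field has a neighborhood with an essential decomposition whose pieces lie in $A$. If $A$ is transitive, then it is the only piece. In that case $A$ is a homoclinic class and, if it has singularities, the stable manifold of one of them is dense in a neighborhood of $A$.
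\end{corollary}

Thus $A$ attracts an open and dense subset of a neighborhood. We do not decide whether it attracts a whole neighborhood.

\begin{corollary}\label{c3}
For every $C^1$ vector field there is a residual set of points $x\in M$ with the following property. If $\omega(x)$ is sectional-hyperbolic, then it is a homoclinic class whose basin is a neighborhood of $x$. Moreover, it is a hyperbolic attractor or contains a Lorenz-like singularity whose stable manifold is dense near $x$.
\end{corollary}

Finally, recall that the basin of an invariant probability $\mu$ is the set of points whose forward time averages converge to $\mu$, and that $\mu$ is \emph{physical} if this set has positive volume. The bound below was proved for three-dimensional flows by Ara\'ujo \cite{a2}.

\begin{corollary}\label{c4}
For a $C^2$ sectional-Anosov flow, $\mu\mapsto\operatorname{supp}\mu$ is a bijection from the ergodic physical measures onto the pieces. Hence the number of such measures whose support contains a singularity is at most twice the number of Lorenz-like singularities.
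\end{corollary}

As in \cite{bm}, the key assertion is that a point whose omega-limit set comes close to a singularity lies in the closure of $W^s(\Sing(X))$ (Lemma \ref{key}). The proof in \cite{bm} uses singular partitions together with three-dimensional closing and connecting lemmas. We replace these tools by a continuation argument for inverse branches of Poincar\'e maps (Lemma \ref{step}). It shows that a disk which avoids $W^s(\Sing(X))$ grows to a uniform size \emph{around the orbit of its center}. Such an orbit therefore cannot approach a local stable manifold of a singularity, whatever its codimension.

That \emph{some part} of a disk grows to a uniform size was shown near attracting sets in \cite[Section 4]{cy} and \cite{a1}. Lemmas \ref{growth} and \ref{periodic} are versions of results in those papers, and the perturbation argument for Theorem \ref{thC} follows an idea of \cite{cy}. For sectional-Anosov flows, items (1) and (2) of Definition \ref{ess} could also be derived from \cite[Theorem C]{a1}. The lemmas are proved in Section 2, and the theorems and corollaries in Section 3.

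\section{Preliminaries}

\noindent
Throughout this section $V$ is a nonempty open set, $\Lambda=\omega(V)$ is sectional-hyperbolic, and $\dim E^c=d+1$. Note that $\Lambda$ is disjoint from $\partial M$. With Theorem \ref{thC} in mind, we make the constructions for all $Y$ in a $C^1$ neighborhood $\cU$ of $X$, which will be reduced finitely many times. For the other results only $Y=X$ matters.

We first collect some standard facts. A vector over $\Lambda$ with bounded backward iterates has no component in $E^s$. In particular $X(x)\in E^c_x$ on $\Lambda$. By the Hyperbolic Lemma \cite{mm}, compact invariant subsets of $\Lambda$ without singularities are hyperbolic, with stable bundle $E^s$. So a periodic orbit $O\subset\Lambda$ has $\dim W^u(O)=d+1$, and $W^u(O)$ is tangent to $E^c$ if it is contained in $\Lambda$. Also, the maximal invariant set of a small compact neighborhood of a sectional-hyperbolic set is sectional-hyperbolic (see for instance \cite[Section 2]{rv}).

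We use the Inclination Lemma \cite{kh} mostly through two consequences. Let $O$ be a hyperbolic periodic orbit and $G$ an open set meeting $W^s(O)$. Then $W^u(O)\subset\omega(G)$. Moreover, if $W^u(O)$ has a transverse intersection with the stable manifold of a hyperbolic periodic orbit or singularity, then $G$ meets that stable manifold too.

Extend $E^s\oplus E^c$ continuously to a neighborhood of $\Lambda$ and consider the cones $C_\alpha(x)=\{v^s+v^c:\|v^s\|\leq\alpha\|v^c\|\}$. Given a compact neighborhood $N$ of $\Lambda$, define the compact positively invariant sets
$$
\Gamma_Y=\{x:Y_t(x)\in N\mbox{ for all }t\geq0\},\qquad \Gamma=\Gamma_X.
$$
If $N$ and $\cU$ are small, there are $T_0,C,\lambda>0$ such that the following hold for $Y\in\cU$ and $x\in\Gamma_Y$.
\begin{itemize}
\item[(P1)] $DY_t(C_2(x))\subset C_{1/2}(Y_t(x))$ for $t\geq T_0$.
\item[(P2)] If $v,w$ span a plane in $C_2(x)$, then $\|DY_tv\wedge DY_tw\|\geq C^{-1}e^{\lambda t}\|v\wedge w\|$ for $t\geq0$.
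\item[(P3)] There is an open $C^1$ disk $W^{ss}_{loc}(x)$ through $x$, of dimension $\dim E^s$, depending continuously on $(x,Y)$ in the $C^1$ topology, such that
$$
\dist(Y_t(y),Y_t(x))\leq Ce^{-\lambda t}\dist(y,x)\quad\mbox{for }y\in W^{ss}_{loc}(x),\ t\geq0.
$$
Its nonzero tangent vectors lie outside $C_2$. For $Y=X$ and $x\in\Lambda$ it is tangent to $E^s_x$ at $x$.
\end{itemize}
The first two follow from the definition by continuity and iteration. The third is the strong stable manifold theorem \cite{hps}, \cite[Section 6.2]{kh}; see also \cite{am1}. All three persist when $N$ and $\cU$ are reduced.

Next we surround the singularities by isolating blocks in the sense of Conley \cite{co}. Near a singularity $\sigma\in\Lambda$ take coordinates $(p,q)$ along the stable and unstable spaces of $DX(\sigma)$. Choose Euclidean norms for which the linear part of $X$ decreases $|p|$ and increases $|q|$ at a positive exponential rate. Let $Q_\sigma=\{|p|\leq\epsilon,|q|\leq\epsilon\}$ with $\epsilon$ small. Every $Y$ close to $X$ strictly decreases $|p|$ on the face $|p|=\epsilon$ and strictly increases $|q|$ on the face $|q|=\epsilon$. So an orbit segment in $Q_\sigma$ can touch the boundary only at its endpoints. We take the blocks pairwise disjoint and call their union $Q$. Using also the stable manifold theorem, we have for $Y\in\cU$:
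\begin{itemize}
\item[(Q1)] An orbit segment contained in $Q$, with endpoints in $\Int Q$, is contained in $\Int Q$.
\item[(Q2)] A positive orbit contained in $Q_\sigma$ lies in the local stable manifold $W^s_{loc}(\sigma_Y)$ of the continuation of $\sigma$. This disk depends continuously on $Y$ in the $C^1$ topology.
\end{itemize}
These disks have positive codimension, by sectional expansion. Fix a compact neighborhood $Q'\subset\Int Q$ of $\Lambda\cap\Sing(X)$. If $\Lambda$ has no singularities, $Q$ and $Q'$ are empty.

Now we choose cross sections. For a regular point $z\in\Lambda$ let $G_z$ be the orthogonal complement of $X(z)$ in $E^c_z$. For small $\eta>0$ put
$$
S=\{\exp_z(a+b):a\in G_z,\ b\in E^s_z,\ |a|,|b|<3\eta\}.
$$
We use $(a,b)$ as coordinates and identify $G_z$ with Euclidean space $\mathbb R^d$. Distances in $S$, and tangent vectors $v=(v_a,v_b)$, are measured with the norm $|v|=\max\{|v_a|,|v_b|\}$. Let $S'\subset S''$ be the compact parts of $S$ given by $|a|,|b|\leq\eta$ and $|a|,|b|\leq2\eta$. If $\eta$ and $\cU$ are small, then $S$ is uniformly transverse to every $Y\in\cU$, and the following hold.
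\begin{itemize}
\item[(S1)] If $0\neq v\in T_xS$ and $|v_b|\leq|v_a|$, then $v$ and $Y(x)$ span a plane in $C_2(x)$.
\item[(S2)] If $v\in T_xS\cap C_{1/2}(x)$, then $|v_b|\leq|v_a|$.
\item[(S3)] There is $\epsilon_1>0$ such that through each $w=(a_w,b_w)\in S''\cap\Gamma_Y$ passes a graph
$$
F(w)=\{(\psi_w(b),b):|b-b_w|\leq\epsilon_1\}\subset S\cap Y_{[-1,1]}(W^{ss}_{loc}(w)),
$$
where $\psi_w$ is $\frac12$-Lipschitz and depends continuously on $w$.
\end{itemize}
Indeed, at $z$ and for $Y=X$, (S1) holds with $C_1$, (S2) holds with $|v_b|\leq|v_a|/2$, and $W^{ss}_{loc}(z)$ is tangent to $\{a=0\}$. The assertions follow by continuity, $F(w)$ being obtained by projecting a piece of $W^{ss}_{loc}(w)$ to $S$ along the flow.

By compactness, after reducing $N$ and $\cU$, we get finitely many such sections $S_j$, of sizes $\eta_j$ and with a common $\epsilon_1$, such that
\begin{itemize}
\item[(S4)] $N\setminus\Int Q'\subset\bigcup_jY_{(-1,1)}(S_j')$ for all $Y\in\cU$.
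\end{itemize}
They need not be disjoint. From now on $N$ is fixed. Put
\begin{equation}\label{U}
U=\bigcup_{t\geq t_1}X_t(V\setminus\partial M),
\end{equation}
with $t_1$ so large that $\Cl(U)\subset N$. Then $U$ is open and positively invariant, and $\omega(U)=\Lambda\subset\Cl(U)\subset\Gamma$.

Take $C_0$ such that $C_0^{-1}|v|\leq\|v\wedge Y(x)\|\leq C_0|v|$ for all $j$, $v\in T_xS_j$ and $Y\in\cU$. Fix $T\geq T_0+3$ with
\begin{equation}\label{T}
C^{-1}C_0^{-2}e^{\lambda(T-3)}\geq40,
\end{equation}
and define
$$
Z_Y=\{x\in\Gamma_Y:Y_t(x)\in Q\mbox{ for all }t\geq T\}.
$$
This set is compact. By (Q2) it is nowhere dense in $M$ and contained in $W^s(\Sing(Y))$. For $x\in\Gamma_Y\setminus Z_Y$ the \emph{exit time}
$$
e(x)=\min\{t\geq T:Y_t(x)\notin\Int Q'\}
$$
is finite.

\begin{defi}
A \emph{$u$-disk} of $Y$ is a graph $\Delta=\{(a,\varphi(a)):|a-a_0|\leq\rho\}$ contained in $S_j''\cap\Gamma_Y$ for some $j$, where $\varphi$ is $C^1$ and $\|D\varphi\|\leq1$. Its \emph{radius} is $\rho>0$ and its \emph{center} is $(a_0,\varphi(a_0))$. It is \emph{well placed} if the center belongs to $S_j'$.
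\end{defi}

\begin{lemma}\label{one}
If $r>0$ and $\cU$ are small enough, then every $u$-disk of $Y\in\cU$ of radius at most $r$ contains at most one point of $Z_Y$.
\end{lemma}

\begin{proof}
Otherwise there are $Y^n\to X$ and distinct points $y_n,y_n'\in Z_{Y^n}$ lying on a $u$-disk whose radius tends to $0$. Passing to a subsequence, we may assume that these disks lie in the same $S_j''$ and that $y_n,y_n'\to y\in\Gamma$. We may also assume that $(y_n'-y_n)/|y_n'-y_n|\to v$, where $|v_b|\leq|v_a|=1$, and that $Y^n_T(y_n)$ and $Y^n_T(y_n')$ lie in a fixed block $Q_\sigma$.

By (Q2) the last two points belong to $W^s_{loc}(\sigma_{Y^n})$. These manifolds and the maps $Y^n_T$ converge in the $C^1$ topology, so $DX_T(y)v$ is tangent to $W^s_{loc}(\sigma)$. Hence $DX_t(y)v\to0$ as $t\to\infty$. Since $DX_t(y)X(y)=X(X_t(y))$ is bounded, this contradicts (S1) and (P2).
\end{proof}

We fix $r$ as in this lemma, with $2r<\epsilon_1$ and $2r<\eta_j$ for all $j$, and so small that the following hold for $Y\in\cU$.
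\begin{itemize}
\item[(R1)] Suppose that $y\in S_j''\cap\Gamma_Y$ and $z=Y_t(y)\in S_l''$, with $0\leq t\leq T+3$. Then there is a continuous function $\theta$ on $\{z'\in S_l:|z'-z|\leq2r\}$ with $\theta(z)=t$, $|\theta-t|<1$ and $Y_{-\theta(z')}(z')\in S_j$.
\item[(R2)] If $x,y\in S_j''$, $|x-y|\leq r$, $t\in\{-1,T\}$ and $Y_t(x)\in Q'$, then $Y_t(y)\in\Int Q$.
\end{itemize}
This is possible because only bounded times are involved. For (R1), note that $Y_{-t}(z')$ is uniformly close to $y$, and so lies in a flow box around $S_j$.

\begin{lemma}\label{cross}
Let $\Delta\subset S_j$ be a well placed $u$-disk of $Y$ with radius $r$ and center $x$. If $w\in S_j\cap\Gamma_Y$ and $|w-x|\leq r/3$, then $F(w)$ meets $\Delta$ in a unique point $\pi_\Delta(w)$. This point depends continuously on $w$ and has the same omega-limit set as $w$.
\end{lemma}

\begin{proof}
Note that $w\in S_j''$. For $|a-a_0|\leq r$ we have $|\varphi(a)-b_w|\leq4r/3$, and so $|\psi_w(\varphi(a))-a_0|\leq 2r/3+r/3=r$. Thus $\psi_w\circ\varphi$ is a $\frac12$-contraction of the ball $|a-a_0|\leq r$, depending continuously on $w$. Its fixed point gives $\pi_\Delta(w)$. The last assertion follows from (S3) and (P3).
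\end{proof}

The next lemma is the main technical step. The center is sent to the center, and the radius obtained does not depend on the time spent near a singularity.

\begin{lemma}\label{step}
Let $\Delta$ be a $u$-disk of $Y\in\cU$, with center $x$ and radius $\rho\leq r$, which is disjoint from $Z_Y$. Then there are a well placed $u$-disk $\Delta^+$ of radius $\min\{20\rho,r\}$ and continuous maps $f:\Delta^+\to\Delta$ and $\tau:\Delta^+\to(1,\infty)$ such that $Y_{\tau(z)}(f(z))=z$ for all $z\in\Delta^+$. The center $x^+$ of $\Delta^+$ satisfies $f(x^+)=x$ and $\tau(x^+)<e(x)+1$.
\end{lemma}

\begin{proof}
Say $\Delta\subset S_j''$, and put $R=\min\{20\rho,r\}$. By (S4) there are $l$ and $\tau_0$ such that $|\tau_0-e(x)|<1$ and $x^+=Y_{\tau_0}(x)\in S_l'$. In particular $\tau_0>T-1$. By transversality,
$$
P=\{(y,t)\in(\Delta\setminus\partial\Delta)\times(T-3,\infty):Y_t(y)\in S_l\}
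$$
is a $C^1$ manifold of dimension $d$. Let $g:P\to\mathbb R^d$ send $(y,t)$ to the $a$-coordinate of $Y_t(y)$.

A nonzero tangent vector $(v,s)$ of $P$ has $v\neq0$, again by transversality. Its image in $TS_l$ is $v'=DY_t(y)(v+sY(y))$. By (S1), (P1) and (S2) we have $|v'_b|\leq|v'_a|$. Since $v'\wedge Y(Y_t(y))=DY_tv\wedge DY_tY(y)$, (P2) and \eqref{T} give
\begin{equation}\label{exp}
|v_a'|=|v'|\geq40|v|.
\end{equation}
In particular $g$ is a local diffeomorphism.

Put $a_1=g(x,\tau_0)$. By a \emph{branch} we mean a continuous right inverse of $g$, defined on a ball centered at $a_1$, which sends $a_1$ to $(x,\tau_0)$. Branches are $C^1$, and any two agree on their common domain. So there is a largest $R_0\in(0,R]$ for which a branch $u\mapsto(y(u),t(u))$ exists on the open ball $B$ of radius $R_0$. Write $z(u)=Y_{t(u)}(y(u))=(u,\varphi^+(u))$. By \eqref{exp}, $\|D\varphi^+\|\leq1$ and $y$ is $\frac1{40}$-Lipschitz. Hence
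\begin{equation}\label{near}
|y(u)-x|\leq\rho/2,\qquad |z(u)-x^+|\leq r,\qquad z(u)\in S_l''\qquad(u\in B).
\end{equation}

We claim that $t(u)$ is greater than $T-2$ and bounded above on $B$.

Suppose first that $t(u_0)\leq T+3$ for some $u_0$. Let $\theta$ be given by (R1) for $y(u_0)$ and $z(u_0)$. Both $t(u)$ and $\theta(z(u))$ are continuous solutions $s$ of $Y_{-s}(z(u))\in S_j$, and they agree at $u_0$. The set where they agree is closed, and it is open by transversality. So they agree on $B$, and $|t(u)-t(u_0)|<1$ there. Thus $t$ is bounded. Taking $u=a_1$ gives $t(u_0)>\tau_0-1>T-2$. As this applies to every $u_0$ with $t(u_0)\leq T+3$, the claim holds in this case.

Suppose now that $t>T+3$ on $B$, and consider the orbit segments
$$
I(u)=Y_{[T,\,t(u)-1]}(y(u)).
$$
Since $\tau_0-1<e(x)$, we have $I(a_1)\subset Q'$. By \eqref{near} and (R2), the endpoints $Y_T(y(u))$ and $Y_{-1}(z(u))$ of $I(u)$ lie in $\Int Q$ for every $u\in B$. The set of $u$ with $I(u)\subset Q$ is closed in $B$, and it is open by (Q1). Therefore it is all of $B$. If $t(u_n)\to\infty$ for some sequence $u_n$, then any accumulation point of $y(u_n)$ belongs to $\Delta\cap Z_Y$, contrary to the hypothesis. The claim is proved.

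By the claim and \eqref{near}, the branch takes values in a compact subset of $P$. On this subset $(Dg)^{-1}$ is bounded. So the branch is Lipschitz and extends to $\Cl(B)$, with values in $P$. Since $g$ is a local diffeomorphism, it extends further to a slightly larger ball. It follows that $R_0=R$ and that the branch is $C^1$ on $\Cl(B)$. We take $\Delta^+=z(\Cl(B))$, $f(z(u))=y(u)$ and $\tau(z(u))=t(u)\geq T-2>1$.
\end{proof}

To apply this lemma we need an initial disk.

\begin{lemma}\label{start}
If $G\subset\Gamma_Y$ is open in $M$ and $x\in G\setminus Z_Y$, then for some $t>0$ the set $Y_t(G)$ contains a well placed $u$-disk with center $Y_t(x)$ and radius at most $r$.
\end{lemma}

\begin{proof}
By (S4), $Y_t(x)$ belongs to some $S_j'$ for a time $t$ with $|t-e(x)|<1$. The open set $Y_t(G)\subset\Gamma_Y$ contains a small graph of a constant map centered at this point.
\end{proof}

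We can now prove, in any dimension, the property called (C)$_\delta$ in \cite{bm}.

\begin{lemma}\label{key}
There is $\delta>0$ such that every $x\in U$ for which $\omega(x)$ meets the open $\delta$-neighborhood of $\Sing(X)$ belongs to $\Cl(W^s(\Sing(X)))$.
\end{lemma}

\begin{proof}
Let $K_j$ be the set of $y\in S_j'\cap\Gamma$ such that $|y-w|\geq r/3$ for all $w\in S_j\cap Z_X$. The set $K=\bigcup_jK_j$ is compact and disjoint from $Z_X$. So each of its points is outside the closed set $Q$ at some time $t\geq T$. By compactness the exit time is bounded on $K$, say by $T_1$. The compact set $K^*=X_{[0,T_1+1]}(K)$ contains no singularity. Choose $\delta$ so that $K^*$ is disjoint from the $\delta$-neighborhood of $\Sing(X)$.

Suppose that $x$ has an open neighborhood $G\subset U$ disjoint from $W^s(\Sing(X))$. The positive orbit of $G$ is also disjoint from $W^s(\Sing(X))$, and hence from $Z_X$. So we can apply Lemma \ref{start} and then Lemma \ref{step} indefinitely. We obtain well placed $u$-disks $\Delta_m$ in the positive orbit of $G$, of radius $r$ for large $m$. Their centers are points $x_m=X_{s_m}(x)$ with $1<s_{m+1}-s_m<e(x_m)+1$.

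If $\Delta_m$ has radius $r$, then $x_m\in K$. Indeed, otherwise Lemma \ref{cross} would give a point of $\Delta_m$ converging to a singularity. Hence the orbit of $x$ eventually stays in $K^*$, and $\omega(x)\subset K^*$. This proves the lemma.
\end{proof}

If we give up control of the centers, the set $Z_Y$ can be avoided. This recovers in our setting the growth property of \cite{cy} and \cite{a1}.

\begin{lemma}\label{growth}
Let $Y\in\cU$ and let $G\subset\Gamma_Y$ be nonempty and open in $M$. The positive orbit of $G$ contains well placed $u$-disks $\Delta_m$, $m\geq0$, of radius $r$ for all large $m$, with continuous maps $f_m:\Delta_m\to\Delta_{m-1}$, $m\geq1$, such that:
\begin{enumerate}
\item each $z\in\Delta_m$ equals $Y_t(f_m(z))$ for some $t>1$;
\item $f_m(\Delta_m)$ lies within distance $r/4$ of the center of $\Delta_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z_Y$ is nowhere dense, Lemma \ref{start} gives $\Delta_0$. Suppose that $\Delta_{m-1}$ has radius $\rho\leq r$. Consider two subdisks of radius $\rho/10$, centered at distance $\rho/8$ from its center in opposite directions. They are disjoint and lie within $\rho/4$ of the center. By Lemma \ref{one}, one of them misses $Z_Y$. Applying Lemma \ref{step} to it we get $f_m$ and $\Delta_m$, of radius $\min\{2\rho,r\}$.
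\end{proof}

For attracting sets the next lemma is contained in \cite[Theorem C]{a1}, where it is also deduced from the growth of disks.

\begin{lemma}\label{periodic}
There is a finite family $\cP$ of periodic orbits in $\Lambda$ such that $W^s(O)$ meets $U$ for each $O\in\cP$, and $\bigcup_{O\in\cP}W^s(O)$ is dense in $U$.
\end{lemma}

\begin{proof}
Let $G\subset U$ be nonempty and open, and apply Lemma \ref{growth} with $Y=X$. By compactness there are $l<m$, with $m-l$ as large as we wish, such that $\Delta_l$ and $\Delta_m$ have radius $r$, lie in the same section, and have centers within $r/12$ of each other. The image of $f=f_{l+1}\circ\dots\circ f_m$ is then within $r/3$ of the center of $\Delta_m$. By Lemma \ref{cross} and Brouwer's theorem, $\pi_{\Delta_m}\circ f$ has a fixed point $z\in\Delta_m$.

Put $w=f(z)$. Then $z=X_t(w)\in F(w)$ for some $t>m-l$. So $X_{t'}(w)\in W^{ss}_{loc}(w)$ for some $t'$ with $|t'-t|\leq1$. By (P3) there is a uniform constant $C'$ such that
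$$
\dist(X_{s+t'}(w),X_s(w))\leq C'e^{-\lambda s}\qquad(s\geq0).
$$
Hence $X_{nt'}(z)$ converges, as $n\to\infty$, to a point $p\in\Lambda$ with $X_{t'}(p)=p$ and $\dist(p,z)\leq C'e^{-\lambda t}/(1-e^{-\lambda t'})$. The point $z$ lies in $\bigcup_jS_j''$, a compact set without singularities. So $p$ is not a singularity if $m-l$ is large. Thus $G$ meets the stable manifold of a periodic orbit in $\Lambda$.

The union $W$ of all these stable manifolds is therefore dense in $U$. Being invariant under the flow, it is also dense in each $S_j\cap U$. Choose finite sets $E_j\subset W\cap S_j\cap U$ such that every point of $S_j'\cap U$ is within $r/4$ of $E_j$. Let $\cP$ consist of the orbits $\omega(w)$, $w\in\bigcup_jE_j$. The positive orbit of any nonempty open subset of $U$ contains a well placed $u$-disk of radius $r$. By Lemma \ref{cross} this disk meets $W^s(O)$ for some $O\in\cP$.
\end{proof}

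The last lemma transfers information between open sets and manifolds tangent to $E^c$.

\begin{lemma}\label{transfer}
Let $L\subset\Lambda$ be an immersed $C^1$ manifold without boundary such that $T_zL=E^c_z$ for all $z\in L$. Put
$$
A(L)=\{x\in\Gamma:W^{ss}_{loc}(X_t(x))\cap L\neq\emptyset\mbox{ for some }t\geq0\}.
$$
\begin{enumerate}
\item $A(L)$ contains $L$ and is open in $\Gamma$. Each of its points has the same omega-limit set as some point of $L$.
\item $L$ is transverse to the stable manifold of every periodic orbit or singularity in $\Lambda$.
\item If a union of such stable manifolds is dense in $U$, then its intersection with $L$ is dense in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P3), every intersection of a disk $W^{ss}_{loc}(x)$ with $L$ is transverse, so it persists when $x$ varies slightly in $\Gamma$. Points of the same disk have the same omega-limit set. This gives (1). A stable manifold through $z\in L$ contains $W^{ss}_{loc}(z)$, which gives (2). For (3), approximate $z\in L\subset\Cl(U)$ by points $x_n\in U$ of the given union. For large $n$ the disk $W^{ss}_{loc}(x_n)$, which lies in that union, meets $L$ close to $z$.
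\end{proof}

\section{Proof of the theorems and corollaries}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
It is enough to decompose the set $U$ in \eqref{U}. Indeed, $X_{t_1}$ maps $V\setminus\partial M$ homeomorphically onto an open subset of $U$ and preserves omega-limit sets. So we can pull back the sets $B_i$ and discard those which become empty.

\smallskip
\emph{The sets $B_i$.} Take $\cP$ from Lemma \ref{periodic}. For $O\in\cP$ the Inclination Lemma gives $W^u(O)\subset\omega(U)=\Lambda$, so Lemma \ref{transfer} applies to $W^u(O)$. Write $O\to O'$ if $W^u(O)$ meets $W^s(O')$. Such intersections are transverse, so the Inclination Lemma shows that this reflexive relation on $\cP$ is transitive. Group together the orbits related in both directions. Choose one orbit from each class having no arrow to another class. We obtain $O_1,\dots,O_k$ such that
\begin{equation}\label{terminal}
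O_i\to O_j\mbox{ only if }i=j,
\end{equation}
and such that every $O\in\cP$ satisfies $O\to O_i$ for some $i$. By the latter property and the Inclination Lemma, $\bigcup_iW^s(O_i)$ is dense in $U$.

Put $H_i=\Cl(W^u(O_i))$, $A_i=A(W^u(O_i))$ and $B_i=A_i\cap U$. The set $B_i$ is open. It contains the nonempty set $W^s(O_i)\cap U$, because $A_i$ is a neighborhood of $O_i$ in $\Gamma$ and contains every point of $\Gamma$ whose positive orbit enters it. By \eqref{terminal} and Lemma \ref{transfer}(1), $B_i$ misses $W^s(O_j)$ for $j\neq i$. It follows that $W^s(O_i)$ is dense in $B_i$, that the sets $B_i$ are pairwise disjoint, and that their union is dense in $U$. Since the sets $A_i$ are open in $\Gamma\supset\Cl(U)\supset\Lambda$, we also get
\begin{equation}\label{disjoint}
A_i\cap A_j\cap\Lambda=\emptyset\qquad(i\neq j).
\end{equation}

\smallskip
\emph{Items (1) and (2).} By Lemma \ref{transfer}(3) and \eqref{terminal}, $W^s(O_i)\cap W^u(O_i)$ is dense in $W^u(O_i)$. These intersections are transverse, so $H_i$ is the homoclinic class of $O_i$. If $H_i$ meets $O_j$, then $W^u(O_i)\subset A_i\cap\Lambda$ meets $A_j$, and $i=j$ by \eqref{disjoint}. This completes (1).

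By Lemma \ref{transfer}(1), $\omega(x)\subset H_i$ for all $x\in A_i$. Let $G$ be an open set meeting $H_i$, and let $n\geq1$. The set of $x\in B_i$ such that $X_t(x)\in G$ for some $t>n$ is open. It is dense in $B_i$ by the Inclination Lemma, since $G$ meets $W^u(O_i)$ and $W^s(O_i)$ is dense in $B_i$. Intersecting over $n$, and over $G$ in a countable basis, we obtain (2).

\smallskip
\emph{Item (3).} Suppose that $H_i$ has no singularities. Then it is a transitive hyperbolic set. It contains the local unstable manifolds of the points of the dense subset $W^u(O_i)$, and hence, by continuity, those of all its points. Its local stable manifolds therefore fill a neighborhood, which is uniformly attracted to $H_i$. So $H_i$ is a hyperbolic attractor.

Suppose that $H_i$ has a singularity, and take $x\in B_i$ with $\omega(x)=H_i$. By Lemma \ref{key}, the open set $B_i$ meets $W^s(\sigma_i)$ for some singularity $\sigma_i$, which belongs to $H_i$ by (2). By Lemma \ref{transfer}, $W^u(O_i)$ and $W^s(\sigma_i)$ meet transversely at some point $z_i$. Since $W^s(O_i)$ is dense in $B_i$, the Inclination Lemma shows that $W^s(\sigma_i)$ is dense in $B_i$.

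The orbit of $z_i$ is regular and tangent to both $E^c$ and $W^s(\sigma_i)$. As $t\to\infty$, its unit tangent vectors can accumulate only in the invariant subspace
$$
J=E^c_{\sigma_i}\cap T_{\sigma_i}W^s(\sigma_i).
$$
So $J\neq0$. By sectional expansion $J$ is a line, with an eigenvalue $\lambda_c<0$, and the other eigenvalues on $E^c_{\sigma_i}$ have real part greater than $-\lambda_c$. By domination, the eigenvalues on $E^s_{\sigma_i}$ have real part less than $\lambda_c$. Thus $\sigma_i$ is Lorenz-like, and (3) is proved.

\smallskip
\emph{The number of singular pieces.} For each singularity $\sigma$ occurring among the $\sigma_i$, fix $C^1$ coordinates $(\xi,c)\in E^s_\sigma\times\mathbb R$ on $W^s_{loc}(\sigma)$, centered at $\sigma$, with axes tangent to $E^s_\sigma$ and $J$. Let $\sigma_i=\sigma$. The direction of the orbit of $z_i$ tends to $J$, so $\dot c\neq0$ and $|\dot\xi|\leq|\dot c|/2$ for large times. Since the orbit converges to $(0,0)$, for large times $c$ is nonzero and of constant sign, and
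\begin{equation}\label{wedge}
|\xi|\leq|c|/2.
\end{equation}
Assign to $H_i$ the singularity $\sigma_i$ together with this sign. It suffices to show that the assignment is injective.

Suppose that $H_i$ and $H_j$ receive the same $\sigma$ and the same sign, say positive. Let $w$ tend to $\sigma$ along the orbit of $z_j$. By (P3), a neighborhood of $w$ of fixed size in $W^{ss}_{loc}(w)$ lies in $W^s_{loc}(\sigma)$, and $W^{ss}_{loc}(w)$ converges to $W^{ss}_{loc}(\sigma)$, which is tangent to $E^s_\sigma$. So there is $\beta>0$ such that, for $w$ close to $\sigma$, the disk $W^{ss}_{loc}(w)$ contains a $\frac12$-Lipschitz graph $c=\chi(\xi)$, $|\xi|\leq\beta$, through $w$.

Fix $z$ on the orbit of $z_i$ such that its whole positive orbit satisfies $0<c<\beta$ and \eqref{wedge}. Then take $w$ as above, satisfying \eqref{wedge} and $0<c(w)<c(z)/2$. The function $\Phi=c-\chi(\xi)$ satisfies
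$$
\Phi(\sigma)\leq-c(w)+\tfrac12|\xi(w)|<0,\qquad
\Phi(z)\geq\tfrac34c(z)-\tfrac54c(w)>0.
$$
So $\Phi$ vanishes somewhere on the positive orbit of $z$, which means that $W^{ss}_{loc}(w)$ meets $W^u(O_i)$. Thus $w\in A_i$. Since also $w\in W^u(O_j)\subset A_j\cap\Lambda$, \eqref{disjoint} gives $i=j$.
\end{proof}

We prove Corollary \ref{c2} next, because it is used in the proof of Theorem \ref{thC}.

\begin{proof}[Proof of Corollary \ref{c2}]
If $V$ is a small positively invariant open neighborhood of $A$, then $\Lambda=\omega(V)\supset A$ is sectional-hyperbolic. Apply Theorem \ref{thB}. For each piece $H_i\not\subset A$ choose $q_i\in H_i\setminus A$. Take a positively invariant open neighborhood $V'\subset V$ of $A$ whose closure contains none of the points $q_i$. By item (2), $V'$ misses the corresponding sets $B_i$. So the nonempty sets $B_i\cap V'$ give an essential decomposition of $V'$ with pieces in $A$.

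Suppose that $A=\omega(x)$ with $x\in A$, and let $H_i$ be one of these pieces. The orbit of $x$ lies in $\Gamma$ and accumulates on $O_i$, so it enters $A_i$. Hence $A=\omega(x)\subset H_i$, and $A=H_i$. The remaining assertions follow from items (1) and (3).
\end{proof}

In particular, every attractor of a sectional-Anosov flow is the omega-limit set of a nonmeager set of points, and so is a piece of $M$. Thus $h(X)$ is the number of pieces which are not singular.

\begin{proof}[Proof of Theorem \ref{thC}]
We use Section 2 with $V=M$, taking $t_1>1$ so large that $X_{t_1-1}(M)\subset\Int N$. Then $U=X_{t_1}(M\setminus\partial M)$. For $Y$ close to $X$ we have
$$
Y_{t_1+1}(M)\subset U\subset Y_{t_1-1}(M)\subset N,
$$
and consequently $U\subset\Gamma_Y$. Let $O_1,\dots,O_k$ be the orbits in the decomposition for $X$, and let $O_i(Y)$ be their continuations.

We claim that $\bigcup_iW^s(O_i(Y))$ is dense in $M$ for $Y$ close to $X$. As in Lemma \ref{periodic}, choose finite sets $E_j\subset S_j\cap U\cap\bigcup_iW^s(O_i)$ such that every point of $S_j'\cap U$ is within $r/4$ of $E_j$. Compact parts of stable manifolds vary continuously. So, for $Y$ close to $X$, each point of $E_j$ is within $r/12$ of a point of $S_j\cap U\cap\bigcup_iW^s(O_i(Y))$. Let $G\subset M\setminus\partial M$ be nonempty and open. The positive $Y$-orbit of $Y_{t_1+1}(G)$ lies in $U$, and by Lemma \ref{growth} it contains a well placed $u$-disk of radius $r$. By Lemma \ref{cross} this disk meets some $W^s(O_i(Y))$. The claim follows.

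Now let $O_m',B_m',H_m'$ be given by Theorem \ref{thA} for $Y$. By the claim, each $B_m'$ meets $W^s(O_{i(m)}(Y))$ for some index $i(m)$. By Lemma \ref{transfer}, applied to the sectional-Anosov flow $Y$, each $W^u(O_i(Y))$ meets $W^s(O'_{q(i)})$ transversely for some index $q(i)$. By the Inclination Lemma, $B_m'$ meets $W^s(O'_{q(i(m))})$. Items (2) and (1) then give $q(i(m))=m$. So $m\mapsto i(m)$ is injective, and $k(Y)\leq k(X)$.

If $H_{i(m)}$ is singular, the transverse intersection in item (3) persists for $Y$ close to $X$. Then $B_m'$ meets the stable manifold of a singularity of $Y$, and $H_m'$ is singular. Hence $h(Y)\leq h(X)$. The opposite inequality holds because the hyperbolic attractors of $X$ are pairwise disjoint and persist under perturbation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The basin of a hyperbolic attractor is open and disjoint from $W^s(\Sing(X))$. On the other hand, $W^s(\Sing(X))$ is dense in $B_i$ whenever $H_i$ is singular. So the two conditions in the first sentence are both equivalent to $k(X)=h(X)$, and those in the second to $h(X)=0$. Openness follows from Theorem \ref{thC}.

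Under the last hypotheses, $M(X)$ is connected, being a nested intersection of compact connected sets. An attractor contains all the nonwandering points in its basin, so it is open and closed in $M(X)$. A hyperbolic attractor would then equal $M(X)$ and contain a singularity, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Fix a countable basis of $M$. Consider the countably many compact sets $N\subset M\setminus\partial M$ which are finite unions of closures of basic sets and whose maximal invariant set is sectional-hyperbolic. Let $\Gamma_N$ be the compact set of points whose positive orbit stays in $N$. Its boundary is nowhere dense, and Theorem \ref{thB} applies to its interior when this is nonempty. So the conclusion holds at all points of $\Gamma_N$ outside a meager set $F_N$.

If $\omega(x)$ is sectional-hyperbolic, then $X_n(x)\in\Gamma_N$ for some such $N$ and some integer $n\geq0$. Hence the conclusion holds outside the meager set $\bigcup_{N,n}X_n^{-1}(F_N)$.
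\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
We use the following facts about $C^2$ sectional-Anosov flows. There are finitely many ergodic physical measures, they are SRB measures, and their basins cover almost all of $M$ \cite[Theorem A]{a1}. The conditional measures of an SRB measure on unstable manifolds have positive densities \cite{ly}. So each such measure $\mu$ admits an open disk $L_\mu\subset\operatorname{supp}\mu$, with tangent bundle $E^c$, almost every point of which is in the basin of $\mu$. Finally, the strong stable holonomies are absolutely continuous \cite{am2}.

By Lemma \ref{transfer}, $L_\mu$ meets some $W^s(O_i)$ transversely. So a nonempty open part of $L_\mu$ lies in $A_i$. It contains a point $x$ of the basin of $\mu$, and $\operatorname{supp}\mu\subset\omega(x)\subset H_i$. By the Inclination Lemma, the positive orbit of $L_\mu$ contains disks arbitrarily $C^1$ close to any given small disk in $W^u(O_i)$. Hence $\operatorname{supp}\mu=H_i$.

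If $\mu$ and $\nu$ give the same $i$, then the positive orbits of $L_\mu$ and $L_\nu$ contain disks related by a strong stable holonomy. By absolute continuity some strong stable leaf meets both basins, so $\mu=\nu$. Lastly, each $B_i$ has positive volume and therefore meets the basin of some $\mu$. The support of $\mu$ is a piece $H_j\subset H_i$, and $j=i$ by item (1). This proves the bijection, and the bound follows from Theorem \ref{thA}.
\end{proof}

\end{document}
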